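\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Closed magnetic geodesics by continuation]
{Closed magnetic geodesics on surfaces of higher genus by continuation in the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, finite dimensional proof of Schneider's theorem on the existence
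and the number of Alexandrov embedded closed magnetic geodesics on surfaces of
negative Euler characteristic. The curves are obtained from the fibres of the unit
tangent bundle by raising the speed from zero to one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Throughout, $M$ is a closed, connected, oriented surface with a smooth metric $g$,
and $k\in C^\infty(M)$ is positive. We write $K$ for the Gaussian curvature, $J$ for
the positive rotation through a right angle, and $D_t$ for the covariant derivative.
The trajectories of a charge in a magnetic field of strength $k$, known as
\emph{magnetic geodesics}, satisfy
\begin{align}
\label{eq:mag}
D_t\dot\gamma=k(\gamma)J\dot\gamma .
\end{align}
Their speed is constant, and those of speed $c>0$ make up the energy level $E_c$.
Closely related is the equation
\begin{align}
\label{eq:curv}
D_t\dot\gamma=|\dot\gamma|\,k(\gamma)J\dot\gamma
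\end{align}
for constant speed curves of geodesic curvature $k$. Up to parametrization, the
magnetic geodesics in $E_c$ are the nonconstant solutions of \eqref{eq:curv} for the
function $k/c$.

Closed solutions have been found by variational methods \cite{Nov,Tai,CMP}, by
symplectic methods \cite{Arn,Gin87}, and by degree theory in spaces of immersions
\cite{SchS2,SchAlex,Sch,RS}; a recent overview is contained in \cite{ABM}. By the work
of Arnold and Ginzburg, they exist in all sufficiently low energy levels. At
intermediate energies there may be none.

\begin{example*}[\cite{Hed,Gin96}]
Let $K\equiv-1$ and $k\equiv1$. For $c<1$ all trajectories in $E_c$ are projections of
hyperbolic circles. The trajectories in $E_1$ are horocycles, and none of them closes up.
\end{example*}

Schneider \cite{Sch} showed that this example marks the exact threshold. His result
concerns the following class of curves. We identify $S^1=\R/\Z$ with the
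counterclockwise boundary of the closed unit disc $\overline B\subset\R^2$.

\begin{definition}
\label{def:alex}
A smooth immersion $\gamma:S^1\to M$ is \emph{oriented Alexandrov embedded} if it
extends to a smooth orientation preserving immersion $F:\overline B\to M$.
\end{definition}

Thus $J\dot\gamma$ points into the disc.\footnote{This is the convention used in the
proofs of \cite[Lem.~4.1, Sec.~7]{Sch}. The inequality printed in
\cite[Def.~1.1]{Sch} has the opposite sign, for which Gauss--Bonnet would exclude all
solutions when $K\le0$. In \cite{Sch} the map $F$ need only be $C^1$; the theorem for
smooth $F$ implies the theorem for that larger class.}
Solutions $\gamma:S^1\to M$ of \eqref{eq:curv} are counted up to shifts of the
parameter. A solution is \emph{nondegenerate} if the multiples of $\dot\gamma$ are the
only $1$-periodic solutions of the linearization of \eqref{eq:curv} along $\gamma$.
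Nondegeneracy in the sense of \cite[Def.~3.2]{Sch} implies this, since there the
linearized operator is required to be injective on a hyperplane.

\begin{theorem}[Schneider \cite{Sch}]
\label{thm:main}
Let $\chi(M)<0$, and suppose that for some constant $K_0>0$
\begin{align}
\label{eq:hyp}
K\ge-K_0\quad\text{and}\quad k>\sqrt{K_0}.
\end{align}
Then \eqref{eq:curv} has an oriented Alexandrov embedded solution. If all such
solutions are nondegenerate, there are at least $-\chi(M)$ of them.
\end{theorem}

Applied to $k/c$, the theorem gives

\begin{corollary}
\label{cor:main}
Let $\chi(M)<0$, $K\ge-K_0$ and $k\ge\sqrt{K_0}>0$. For each $c\in(0,1)$ there is an
oriented Alexandrov embedded closed magnetic geodesic in $E_c$, and there are at least
$-\chi(M)$ if all of them are nondegenerate.
\end{corollary}

The only earlier proof known to us is the original one. It rests on the equivariant
degree for vector fields on a Sobolev loop space constructed in \cite{SchS2}. The
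metric is uniformized and deformed to a hyperbolic one, where the degree is computed
by a spectral analysis and a finite dimensional reduction. The length bound comes from
a semilinear Neumann problem and an isoperimetric inequality.

We use none of these tools. The metric and the function $k$ stay fixed, and only the
speed $c\in[0,1]$ varies. Section \ref{sec:prelim} describes the resulting family of
flows on the unit tangent bundle; at $c=0$ the flow just rotates the fibres.
In Section \ref{sec:count} we show, by Sard's and Stokes' theorems, that a compact and
open set of prime closed orbits which starts from the fibres reaches $c=1$ in at least
$|\chi(M)|$ orbits. The degree computation shrinks to one $2\times2$ determinant.
Section \ref{sec:alex} derives the necessary facts about Alexandrov embedded curves
from a single inequality for Jacobi fields. In Section \ref{sec:apriori} they yield a
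set of orbits of the required kind, and Section \ref{sec:existence} concludes.

The ingredients have the following origins. The count in Section \ref{sec:count} goes
back to Seifert \cite{Sei} and is a special case of Fuller's index theory \cite{Ful},
see also \cite{BGV}; we prove it directly. Treating a slow charge as a perturbation of
the fibre rotation is the point of view of \cite{Arn,Gin87}. The idea of gaining
compactness from Alexandrov embeddedness and Gauss--Bonnet is taken from
\cite{SchAlex,Sch}; see \cite{RS} for independent work of Robeday. Lemmas
\ref{lem:prime}, \ref{lem:collar} and \ref{lem:stable} are versions of results in
\cite[Sec.~3]{SchAlex}, where the rotation index and touching arguments also appear.
The area bound in Lemma \ref{lem:total} is a Heintze--Karcher estimate \cite{HK}. Our
contribution is to combine these ideas so that the continuation can start at speed zero
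and stay in finite dimensions. All the results just mentioned are proved below in the
form in which they are used.

\section{Preliminaries}
\label{sec:prelim}
Let $\pi:SM\to M$ be the unit tangent bundle, an oriented closed $3$-manifold. Let $X$
generate the geodesic flow and let $V$ generate the rotation $v\mapsto e^{tJ}v$ of the
fibres. For $c\in[0,1]$ we denote by $\phi^c_t$ the flow of the nowhere vanishing
vector field
\begin{align*}
Y_c:=cX+kV .
\end{align*}
An orbit $v(t)$ and its projection $x(t)=\pi(v(t))$ satisfy
\begin{align*}
\dot x=cv,\qquad D_tv=k(x)Jv .
\end{align*}
If $c>0$, then $x$ is a magnetic geodesic of speed $c$ and geodesic curvature $k/c$.
If $c=0$, then $x$ is constant and $v$ has minimal period $2\pi/k(x)$. We put
\begin{align*}
\cQ:=SM\times(0,\infty)\times[0,1],\qquad
\cP:=\{(v,T,c)\in\cQ:\ \phi^c_T(v)=v\}.
\end{align*}
A subscript $0$ or $1$ on a subset of $\cQ$ denotes its part with $c=0$ or $c=1$.
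Each $p=(v,T,c)\in\cP$ determines a loop
\begin{align*}
\gamma_p(s):=\pi(\phi^c_{sT}(v)),\qquad s\in S^1,
\end{align*}
which depends continuously on $p$ in the $C^2$ topology. The map $p\mapsto\gamma_p$ is
a bijection from $\cP_1$ to the set of nonconstant $1$-periodic solutions of
\eqref{eq:curv}. Moving $v$ along its orbit shifts the parameter of $\gamma_p$.

Linearizing the equation $\phi^c_T(v)=v$ in $(v,T)$ gives the map
\begin{align}
\label{eq:L}
L_p:T_vSM\times\R\to T_vSM,\qquad L_p(\xi,\tau)=d\phi^c_T\,\xi-\xi+\tau Y_c(v).
\end{align}

\begin{lemma}
\label{lem:nondeg}
If $p\in\cP_1$ and $\gamma_p$ is nondegenerate, then $L_p$ is onto.
\end{lemma}
\begin{proof}
Let $(v_\sigma,T_\sigma)$ be a path through $(v,T)$ whose derivative $(\xi,\tau)$ at
$\sigma=0$ lies in $\ker L_p$. The curves
$\gamma_\sigma(s)=\pi(\phi^1_{sT_\sigma}(v_\sigma))$, $s\in\R$, solve \eqref{eq:curv}.
The points $\dot\gamma_\sigma(0)=T_\sigma v_\sigma$ and
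$\dot\gamma_\sigma(1)=T_\sigma\phi^1_{T_\sigma}(v_\sigma)$ of $TM$ agree to first order
at $\sigma=0$. Hence $\partial_\sigma\gamma_\sigma|_{\sigma=0}$ is a $1$-periodic
solution of the linearized equation. Its Cauchy data at $s=0$ determine $(\xi,\tau)$.
Therefore $\dim\ker L_p\le1$, and $L_p$ has rank $3$.
\end{proof}

\section{The count of closed orbits}
\label{sec:count}
This section does not use \eqref{eq:hyp}. Note that a subset of $\cP$ which is both open
and closed is a union of closed orbits.

\begin{proposition}
\label{prop:count}
Let $\cA\subset\cP$ be compact and open in $\cP$. Assume that
\begin{enumerate}
\item[(a)] $T$ is the minimal period of $v$ for every $(v,T,c)\in\cA$,
\item[(b)] $\cA_0=\{(v,2\pi/k(\pi(v)),0):\ v\in SM\}$,
\item[(c)] $L_p$ is onto for every $p\in\cA_1$.
\end{enumerate}
Then $\cA_1$ contains at least $|\chi(M)|$ closed orbits.
\end{proposition}

\begin{proof}
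We perturb the flows for $c<1$ so that $\cA$ becomes a surface, and compare its two ends.

\emph{Step 1: The perturbation.}
Let $(v,T,c)\in\cA$ and let $Z$ be a vector field on $SM$. If $Y_c$ is replaced by
$Y_c+bZ$, the derivative of $\phi^c_T(v)$ with respect to $b$ at $b=0$ is
\begin{align}
\label{eq:var}
\int_0^T d\phi^c_{T-t}\,Z(\phi^c_t(v))\,dt .
\end{align}
By (a) the orbit is an embedded circle traversed once, so $Z$ can be prescribed freely
along it. Given $\xi\in T_vSM$, choose
$Z(\phi^c_t(v))=\zeta(t)\,d\phi^c_{t-T}\,\xi$, where $\zeta$ has compact support in
$(0,T)$ and integral $1$. Then \eqref{eq:var} equals $\xi$. Since $\cA$ is compact,
there are finitely many fields $Z_1,\dots,Z_m$ for which the vectors \eqref{eq:var}
span the tangent space at every point of $\cA$.

Choose an open neighbourhood $\cU$ of $\cA$ in $\cQ$ with compact closure, so small
that $\overline\cU\cap\cP=\cA$ and the spanning property holds on $\overline\cU$. Let
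$f$ be a Morse function on $M$ and let $Z_0$ be the horizontal lift of $\nabla f$ to
$SM$. For small $b=(b_0,\dots,b_m)$ with $b_0>0$ let $\psi^c_t$ be the flow of
\begin{align*}
\widetilde Y_c:=Y_c+(1-c)\,b_0Z_0+c(1-c)\sum_{i=1}^m b_iZ_i ,
\end{align*}
and put
\begin{align*}
\cW:=\{(v,T,c)\in\cU:\ \psi^c_T(v)=v\}.
\end{align*}
We take $b$ so small that $\widetilde Y_c$ has no zeros, that the spanning property
still holds on $\overline\cU$ with $\psi$ in place of $\phi$, and that
$\psi^c_T(v)\ne v$ on the compact set $\overline\cU\setminus\cU$. Then $\cW$ is compact.
An orbit that starts in $\cW$ cannot leave $\cU$, so $S^1$ acts on $\cW$ by
\begin{align*}
\theta*(v,T,c):=(\psi^c_{\theta T}(v),T,c).
\end{align*}

\emph{Step 2: The two ends.}
Since $\widetilde Y_1=Y_1$, we have $\cW_1=\cA_1$. The field
$\widetilde Y_0=kV+b_0Z_0$ projects to $b_0\nabla f$, so its closed orbits are the
fibres over the critical points of $f$. On these fibres $\widetilde Y_0=Y_0$. By (b)
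and $\cU\cap\cP=\cA$, the set $\cW_0$ consists of one circle for each critical point
$x$, namely the fibre over $x$ with $T=2\pi/k(x)$.

At a point of this circle let $\widetilde L$ be the map \eqref{eq:L} formed with
$\psi^0$ and $\widetilde Y_0$, and let $S$ be the Hessian of $f$ at $x$. We have
$d\psi^0_TV=V$ and $d\pi\circ d\psi^0_T=e^{b_0TS}\circ d\pi$. Let $(e_1,e_2,V)$ be a
positive basis of $T_vSM$. Then $\widetilde L(V,0)=0$, and with respect to this basis
the images of $(e_1,0),(e_2,0),(0,1)$ under $\widetilde L$ have determinant
\begin{align}
\label{eq:det}
k(x)\det\big(e^{b_0TS}-I\big).
\end{align}
This number is nonzero and has the sign $(-1)^{\ind x}$, where $\ind x$ is the Morse
index. In particular $\widetilde L$ is onto.

\emph{Step 3: The cobordism.}
The set $\cW$ is the preimage of the diagonal under
\begin{align*}
G:\cU\to SM\times SM,\qquad G(v,T,c)=(v,\psi^c_T(v)).
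\end{align*}
By Step 2 and (c), the restrictions of $G$ to $c=0$ and to $c=1$ are transverse to the
diagonal. On $0<c<1$, Step 1 shows that $G$ is transverse to the diagonal when
$b_1,\dots,b_m$ are regarded as additional variables. By the parametric form of Sard's
theorem \cite[Ch.~2, \S3]{GP}, $G$ itself is transverse for fixed $b_0$ and almost all
small $(b_1,\dots,b_m)$. For such a choice $\cW$ is a compact surface with boundary
$\cW_0\cup\cW_1$. We give it the preimage orientation \cite[Ch.~3, \S2]{GP}.

The generator $R$ of the circle action on $\cW$ has no zeros. Choose a $1$-form
$\lambda$ on $\cW$ with $\lambda(R)=1$, and make it invariant by averaging over $S^1$.
Cartan's formula gives $\iota_R\,d\lambda=0$, and so $d\lambda=0$ because $\cW$ is two
dimensional. By Stokes' theorem
\begin{align*}
\int_{\cW_0}\lambda+\int_{\cW_1}\lambda=0 .
\end{align*}
Each boundary circle is a single orbit, traversed once by the action. It contributes
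$+1$ if $R$ agrees with the boundary orientation, and $-1$ otherwise. Up to a universal
sign, the boundary orientation of $\cW_0$ is its preimage orientation for $G|_{c=0}$.
This is given by the direction $(V,0)$ of $R$ times the sign of \eqref{eq:det}, again
up to a universal sign. Hence
\begin{align*}
\Big|\int_{\cW_1}\lambda\Big|=\Big|\int_{\cW_0}\lambda\Big|
=\Big|\sum_{df(x)=0}(-1)^{\ind x}\Big|=|\chi(M)| ,
\end{align*}
and $\cW_1=\cA_1$ has at least $|\chi(M)|$ components.
\end{proof}

\section{Alexandrov embedded curves}
\label{sec:alex}
From now on we assume the hypotheses of Theorem \ref{thm:main} and write
$a:=\sqrt{K_0}$. All curves in this section are smooth immersions $S^1\to M$.

\begin{lemma}
\label{lem:prime}
An oriented Alexandrov embedded curve is not a multiple cover.
\end{lemma}
\begin{proof}
Let $\gamma(s)=\beta(ms)$ with $m\in\N$, and let $F$ be the immersion extending
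$\gamma$. As $\gamma$ is contractible and $\pi_1(M)$ is torsion free, $\beta$ is
contractible. Lift $F$ and $\beta$ to the universal cover, which we identify with the
oriented plane. Restricting the lift of $F$ to circles of shrinking radius gives a
regular homotopy from the lift of $\gamma$ to a small counterclockwise simple curve.
So the lift of $\gamma$ has rotation index $1$. This is $m$ times the rotation index of
the lift of $\beta$, whence $m=1$.
\end{proof}

Let $\gamma$ have geodesic curvature $\kappa>a$, and consider its normal exponential map
\begin{align*}
E(s,r):=\exp_{\gamma(s)}\big(rJ\dot\gamma(s)/|\dot\gamma(s)|\big),\qquad r\ge0 .
\end{align*}
We have $E^*g=dr^2+j^2|\dot\gamma|^2ds^2$, where $j(s,r)$ solves the Jacobi equation
\begin{align*}
j''+Kj=0,\qquad j(s,0)=1,\qquad j'(s,0)=-\kappa(s),
\end{align*}
and a prime denotes $\partial_r$. Up to the first zero of $j(s,\cdot)$,
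\begin{align*}
\big(e^{-ar}(j'+aj)\big)'=-e^{-ar}(K+a^2)\,j\le0 .
\end{align*}
Since $j'+aj=a-\kappa<0$ at $r=0$, we obtain on the same interval
\begin{align}
\label{eq:jacobi}
j'<-aj,\qquad\text{and hence}\qquad j\le e^{-ar}.
\end{align}

If $\gamma$ is oriented Alexandrov embedded, we equip $\overline B$ with the metric
$F^*g$ and denote by $\widehat E(s,r)$ the inward normal exponential map of
$\partial B$. Wherever $\widehat E$ is defined, $F\circ\widehat E=E$.

\begin{lemma}
\label{lem:total}
An oriented Alexandrov embedded curve of length $\ell$ and geodesic curvature
$\kappa>a$ satisfies
\begin{align*}
\int_\gamma\kappa\le2\pi+a\ell .
\end{align*}
\end{lemma}
\begin{proof}
Every point of $\overline B$ is joined to $\partial B$ by a shortest path. This path is
a normal geodesic, and $j$ does not vanish before its endpoint. By \eqref{eq:jacobi}
the area of $\overline B$ is therefore at most $\ell\int_0^\infty e^{-ar}dr=\ell/a$.
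The Gauss--Bonnet formula now gives
$\int_\gamma\kappa=2\pi-\int_{\overline B}K\le2\pi+a^2\ell/a$.
\end{proof}

The next lemma says that the disc has a collar whose width can be read off from the
curve alone.

\begin{lemma}
\label{lem:collar}
Let $\gamma$ be oriented Alexandrov embedded with $\kappa>a$, and let $E$ be an
immersion on $S^1\times[0,\delta]$. Then $\widehat E$ is defined on
$S^1\times[0,\delta)$ and maps it diffeomorphically onto a neighbourhood of $\partial B$.
\end{lemma}
\begin{proof}
By assumption $j>0$ on $S^1\times[0,\delta]$, so $\widehat E$ is an immersion on the
part of this set where it is defined. Let $d\in(0,\delta]$ be maximal such that
$\widehat E$ is defined and injective on $S^1\times[0,d)$. It maps this set
diffeomorphically onto an open set $U\supset\partial B$. Suppose that $d<\delta$.

The normal geodesics extend to $r=d$. Their endpoints do not lie in $U$, because
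$\widehat E^{-1}$ is continuous on $U$. In particular they are interior points, so
$\widehat E$ is defined slightly beyond $r=d$. An immersion that is injective on a
compact set is injective near that set. By the maximality of $d$ there must be
$s_1\ne s_2$ with
\begin{align*}
\widehat E(s_1,d)=\widehat E(s_2,d)=:q .
\end{align*}
Let $r_i$ be the $r$-component of the local inverse of $\widehat E$ near $(s_i,d)$.
These are smooth functions near $q$ with $r_i(q)=d$ and $|\nabla r_i|=1$. By
injectivity on $S^1\times[0,d)$, no point near $q$ has both $r_1<d$ and $r_2<d$.

It follows that $\nabla r_1=-\nabla r_2$ at $q$, since otherwise both functions would
decrease in the direction $-\nabla r_1-\nabla r_2$. Let $\omega$ be a unit speed
geodesic with $\omega(0)=q$ orthogonal to these gradients. At $t=0$ we have, by
\eqref{eq:jacobi},
\begin{align*}
\frac{d}{dt}\,r_i(\omega(t))=0,\qquad
\frac{d^2}{dt^2}\,r_i(\omega(t))=\frac{j'(s_i,d)}{j(s_i,d)}<0\qquad(i=1,2).
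\end{align*}
So both functions are less than $d$ at $\omega(t)$ for small $t\ne0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:stable}
Let $\gamma_n\to\gamma$ in $C^2$, where $\gamma$ has geodesic curvature $\kappa>a$.
For all large $n$, the curve $\gamma_n$ is oriented Alexandrov embedded if and only if
$\gamma$ is.
\end{lemma}
\begin{proof}
To treat both implications at once, let $\alpha_n$ and $\beta_n$ be two sequences
converging to $\gamma$ in $C^2$, and let $\alpha_n$ be oriented Alexandrov embedded
with immersion $F_n$. We show that $\beta_n$ is oriented Alexandrov embedded for large
$n$.

Fix $\delta>0$ such that the normal exponential map $E$ of $\gamma$ is an immersion on
$S^1\times[0,\delta]$. On this set the normal exponential maps $E_n$ of $\alpha_n$
converge to $E$ in $C^1$. For large $n$, Lemma \ref{lem:collar} therefore identifies
$S^1\times[0,\delta)$ with a collar of $\partial B$ on which $F_n=E_n$.

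Embed $M$ in a Euclidean space, and let $\Pi$ be the nearest point projection onto $M$.
Fix a smooth function $\zeta$ with $\zeta(0)=1$ and $\zeta(r)=0$ for $r\ge\delta/2$.
On the collar replace $F_n$ by
\begin{align*}
(s,r)\mapsto\Pi\Big(E_n(s,r)+\zeta(r)\big(\beta_n(s)-\alpha_n(s)\big)\Big).
\end{align*}
These maps also converge to $E$ in $C^1$, so they are orientation preserving immersions
for large $n$. They agree with $F_n$ for $r\ge\delta/2$ and with $\beta_n$ for $r=0$.
\end{proof}

\section{The apriori estimate}
\label{sec:apriori}
Let $\cA$ be the set of all $p=(v,T,c)\in\cP$ such that
\begin{itemize}
\item either $c>0$ and $\gamma_p$ is oriented Alexandrov embedded,
\item or $c=0$ and $T=2\pi/k(\pi(v))$.
\end{itemize}
For $p\in\cA$ with $c>0$, the curve $\gamma_p$ has length $cT$ and geodesic curvature
$k/c>a$. Lemma \ref{lem:total} gives
\begin{align}
\label{eq:period}
\int_0^Tk\big(\pi(\phi^c_t(v))\big)\,dt\le2\pi+acT .
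\end{align}
For $c=0$ this holds with equality. Consequently, on all of $\cA$,
\begin{align}
\label{eq:bound}
T\le\frac{2\pi}{\min k-a}.
\end{align}

\begin{lemma}
\label{lem:compact}
The set $\cA$ is compact and open in $\cP$.
\end{lemma}
\begin{proof}
\emph{Compactness.}
By \eqref{eq:bound}, any sequence $(v_n,T_n,c_n)$ in $\cA$ has a subsequence converging
to some $p=(v,T,c)$ with $T\ge0$. If $T$ were $0$, then in a chart
\begin{align*}
0=T_n^{-1}\big(\phi^{c_n}_{T_n}(v_n)-v_n\big)\to Y_c(v)\ne0 .
\end{align*}
So $T>0$ and $p\in\cP$. If $c>0$, then $p\in\cA$ by Lemma \ref{lem:stable}. If $c=0$,
then $k(\pi(v))T$ is a positive multiple of $2\pi$. It is at most $2\pi$ by passing to
the limit in \eqref{eq:period}, so again $p\in\cA$.

\emph{Openness.}
Let $p_n=(v_n,T_n,c_n)\in\cP$ converge to $p=(v,T,c)\in\cA$. If $c>0$, then
$p_n\in\cA$ for large $n$ by Lemma \ref{lem:stable}. Let $c=0$. Along the indices with
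$c_n=0$, the numbers $k(\pi(v_n))T_n\in2\pi\N$ tend to $2\pi$, so they eventually equal
$2\pi$. Along the indices with $c_n>0$, the loops $\gamma_{p_n}$ shrink to $\pi(v)$.
In oriented normal coordinates at this point,
\begin{align*}
c_n^{-1}\dot\gamma_{p_n}(s)=T_n\,\phi^{c_n}_{sT_n}(v_n)\to T\,e^{2\pi sJ}v
\end{align*}
uniformly in $s$. Thus the rescaled loops $c_n^{-1}(\gamma_{p_n}-\gamma_{p_n}(0))$
converge in $C^1$ to a round circle traversed once counterclockwise. For large $n$ the
loop $\gamma_{p_n}$ is then a simple counterclockwise curve in the chart. It bounds an
embedded disc, so $p_n\in\cA$.
\end{proof}

\section{Existence results}
\label{sec:existence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The closed orbits in $\cA_1$ correspond bijectively to the oriented Alexandrov embedded
solutions of \eqref{eq:curv}, taken up to shifts of the parameter. Suppose that all
these solutions are nondegenerate. By Lemma \ref{lem:compact} the set $\cA$ is compact
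and open in $\cP$. It satisfies (a) of Proposition \ref{prop:count} by Lemma
\ref{lem:prime} for $c>0$ and by definition for $c=0$. It satisfies (b) by definition
and (c) by Lemma \ref{lem:nondeg}. Hence there are at least $|\chi(M)|=-\chi(M)$
solutions.

This also proves existence in general. If there were no oriented Alexandrov embedded
solution, the nondegeneracy assumption would hold vacuously, and we would get
$0\ge-\chi(M)>0$.
\end{proof}

\end{document}
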